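\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BS}{\mathbb{B}\Sigma}
\newcommand{\Synt}{\mathrm{Synt}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\alp}{\mathrm{alph}}
\newcommand{\lp}[1]{\preceq_{#1}}
\newcommand{\eq}[1]{\equiv_{#1}}
\newcommand{\dn}[1]{{\downarrow}_{#1}}

\begin{document}

\title{All levels of the quantifier alternation hierarchy\\ over infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
\noindent
For every $n\ge 2$ we characterize the fragments $\Sigma_n$ and $\BS_n$ of first-order logic $\mathrm{FO}[<]$ over finite and infinite words by a condition on the syntactic monoid and a topological condition. This extends the theorem of Diekert and Kufleitner on $\Sigma_2$ and the alphabetic topology to the whole hierarchy. We then prove that, for every $n$, membership in $\BS_n$ over infinite words is Turing equivalent to membership in $\BS_n$ over finite words, and that membership in $\Sigma_n$ over infinite words reduces to the same problem. In particular, $\BS_3$ is decidable over infinite words. We also show that $\Sigma_4$ is decidable over infinite words, which answers a question of Pierron, Place, and Zeitoun.
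\end{abstract}

\section{Introduction}

Counting quantifier alternations divides first-order logic over words into the levels $\Sigma_1\subset\BS_1\subset\Sigma_2\subset\BS_2\subset\cdots$, where $\BS_n$ is the Boolean closure of $\Sigma_n$. The membership problem for a level asks whether a given regular language is definable in it. Over finite words this problem is decidable for $\BS_1$~\cite{sim75}, for $\Sigma_2$~\cite{arf91,pw97}, for $\BS_2$ and $\Sigma_3$~\cite{pz19}, for $\Sigma_4$~\cite{pla18}, and for $\BS_3$~\cite{pz24}. The higher levels are open, see~\cite{pz26} for a current account. (The preprint~\cite{bcps25} announced the decidability of all levels $\Sigma_n$. As far as we know it has been withdrawn, and we do not use it.)

Over infinite words less is known, and each level has needed an argument of its own. For $\Sigma_1$ and $\BS_1$ see~\cite{pp04}. Diekert and Kufleitner~\cite{dk11} proved that a regular language is $\Sigma_2$-definable if and only if its syntactic monoid satisfies the condition known from finite words and the language is open in the alphabetic topology. Boja\'nczyk~\cite{boj08} obtained the decidability of $\Sigma_2$ independently. In~\cite{dk11} it is asked whether the topological approach extends to higher levels, and it is suggested that $\BS_2$ corresponds to the second level of the Borel hierarchy of the alphabetic topology. Kufleitner and Walter~\cite{kw18} characterized $\BS_2$ by Boolean combinations of open sets. Pierron, Place, and Zeitoun~\cite{ppz16} proved the decidability of $\BS_2$ and $\Sigma_3$ by other means, and they left $\Sigma_4$ open. We know of no earlier result for $\BS_3$ over infinite words.

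Our first result answers the question of~\cite{dk11} for all levels. For each $n\ge2$ there is a topology $\tau_n$, with $\tau_2$ the alphabetic topology, such that a regular language is in $\Sigma_n$ if and only if it is open and its syntactic monoid satisfies the condition for $\Sigma_n$ over finite words (Theorem~\ref{thm:sigma}). For $\BS_n$, openness is replaced by the requirement that the language and its complement are $G_\delta$-sets (Theorem~\ref{thm:bool}).

Our second result is a transfer theorem. For every $n$, the membership problem for $\BS_n$ has the same Turing degree over infinite words as over finite words, and membership in $\Sigma_n$ over infinite words reduces to it (Theorem~\ref{thm:transfer}). Thus the whole hierarchy is decidable over infinite words if and only if it is decidable over finite words. The topological conditions lead to separation-like problems on finite words, and the main step is to turn these back into membership problems.

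Our third result is an algorithm for $\Sigma_4$ (Theorem~\ref{thm:four}). Together with the transfer theorem, it shows that each of the decidable levels listed above is decidable over infinite words, too. One gap remains: for $n\ge5$ we reduce $\Sigma_n$ over infinite words only to $\BS_n$ over finite words, and not to $\Sigma_n$ itself. Section~\ref{sec:summary} gives an overview.

\section{Preliminaries}

\paragraph{Words}
Let $\Gamma$ be a finite alphabet and $\Gamma^\infty=\Gamma^*\cup\Gamma^\omega$. Latin letters denote finite words, and $\alpha,\beta,\gamma$ may be finite or infinite. The empty word is $1$, and $1^\omega=1$. The set of letters of $w$ is $\alp(w)$. A language $L\subseteq\Gamma^\infty$ is \emph{regular} if $L\cap\Gamma^*$ and $L\cap\Gamma^\omega$ are regular.

\paragraph{Logic and preorders}
Formulas use the order $<$ and the letter predicates. The class $\Sigma_0=\Pi_0$ consists of the quantifier-free formulas, $\Sigma_{n+1}$ is the closure of $\Pi_n$ under $\wedge$, $\vee$, and $\exists$, and $\Pi_{n+1}$ consists of the negations of $\Sigma_{n+1}$-formulas.

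For a \emph{rank} $k\ge1$ we define preorders $\lp{n,k}$ on $\Gamma^\infty$. The relation $\alpha\lp{0,k}\beta$ always holds. We let $\alpha\lp{n+1,k}\beta$ if for every factorization $\alpha=u_0a_1u_1\cdots a_r\alpha_r$ with $r\le k$ \emph{marked} letters $a_i$ there is a factorization $\beta=v_0a_1v_1\cdots a_r\beta_r$ with $v_i\lp{n,k}u_i$ for all $i<r$ and $\beta_r\lp{n,k}\alpha_r$. The associated equivalence is $\eq{n,k}$, and $\dn{n,k}\alpha=\{\beta\mid\beta\lp{n,k}\alpha\}$. We use the standard Ehrenfeucht-Fra\"iss\'e theorem, see~\cite{tho84,ppz16}: the relation $\eq{n,k}$ has finite index, a language is $\Sigma_n$-definable if and only if it is upward closed for some $\lp{n,k}$, and it is $\BS_n$-definable if and only if it is a union of classes of some $\eq{n,k}$. This holds over $\Gamma^*$ as well as over $\Gamma^\infty$. For $n\geq 1$, relativizing quantifiers shows that $PK$ is in $\Sigma_n$ if $P$ is in $\Sigma_n$ over $\Gamma^*$ and $K$ is in $\Sigma_n$ over $\Gamma^\infty$.

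A word $w$ is \emph{$(n,k)$-idempotent} if $w\eq{n,k}w^2$. By $\pi$ we denote a positive integer, chosen after the ranks and homomorphisms at hand, such that every $\pi$-th power is idempotent in all finite monoids involved. The following facts are well known; for the last two compare~\cite{pw97,ppz16}.

\begin{lemma}\label{lem:basic}
Let $n\ge0$ and $k\ge1$.
\begin{enumerate}
\item If $\alpha\lp{n,k+1}\beta$, then $\alpha\lp{n,k}\beta$. If $\alpha\lp{n+1,k}\beta$, then $\alpha\eq{n,k}\beta$.
\item The preorder $\lp{n,k}$ is compatible with finite and infinite products, and homomorphisms between free monoids preserve it.
\item The monoid $\Gamma^*/{\eq{n,k}}$ is aperiodic, i.e., $w^{\pi+1}\eq{n,k}w^\pi$.
\item \emph{(Splitting)} For $n\ge1$ and every $r$ there is $k'$ such that $u_1\cdots u_r\alpha\lp{n,k'}\beta$ implies $\beta=v_1\cdots v_r\beta'$ with $u_i\lp{n,k}v_i$ and $\alpha\lp{n,k}\beta'$.
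\item \emph{(Pumping)} If $x\lp{n,k}v$, then $v^\pi\lp{n+1,k}v^\pi xv^\pi$.
\item\label{it:tail} Every $\alpha$ has a factorization $\alpha=u\alpha'$ such that $\alpha\lp{n+1,k}u\beta$ for all $\beta\lp{n,k}\alpha'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items follow by induction on $n$, and the third holds because the classes are first-order definable. For splitting, the product of the upward closures of $u_1,\dots,u_r,\alpha$ is in $\Sigma_n$, and there are only finitely many such products.

For pumping, let $w=v^\pi$ and compare $w^{k+1}$ with $w^{k+1}xw^{k+1}$. Any $k$ marks leave one copy of $w$ untouched. Reproduce the marks to its left at the left end of the second word, and the marks to its right at the right end. The untouched copy then corresponds to a factor $w^ixw^j\lp{n,k}w$.

For the last item, the factorizations of $\alpha$ with at most $k$ marks fall into finitely many types, given by the marked letters and the $\eq{n,k}$-classes of the factors. Let $u$ contain the marks of one representative of each type, and use the same marks in $u\beta$.
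\end{proof}

\begin{lemma}\label{lem:cancel}
If $w$ is $(n,k)$-idempotent and $a\,wzw\,b\lp{n,k}w$ for words $a,z,b$, then $wzw\lp{n,k}w$.
\end{lemma}

\begin{proof}
Let $n\ge1$, since the case $n=0$ is trivial. We have $(waw)(wzw)(wbw)\lp{n,k}w$, so this product equals $w$ in $N=\Gamma^*/{\eq{n-1,k}}$. Hence its three factors are units of the finite monoid $wNw$. By aperiodicity they are equal to $w$. Pumping yields $w\lp{n,k}waw$ and $w\lp{n,k}wbw$. Thus $wzw\lp{n,k}(waw)z(wbw)\lp{n,k}w$.
\end{proof}

The next lemma converts a relation between infinite words into relations between finite words at the same level.

\begin{lemma}\label{lem:loop}
For $m,k\ge1$ there is $k'\ge k$ with the following property. If $xy^\omega\lp{m,k'}v^\omega$ and $y$ is $(m,k)$-idempotent, then there are words $a,b$ with $ab\in v^+$, $xy\lp{m,k}a$, and $y\lp{m,k}ba$.
\end{lemma}

\begin{proof}
Let $k_1\ge k$, and if $m\ge2$, let $k_1$ be large enough for splitting at level $m-1$ from rank $k_1$ to rank $k$. By Ramsey's Theorem there is $r$ such that every sequence of $r$ words contains two adjacent nonempty runs whose products lie in the same idempotent $\eq{m,k}$-class. Choose $k'$ such that we can split $xy^\omega=(xy)\cdot y\cdots y\cdot y^\omega$, with $r$ middle factors, at rank $k_1$. Grouping the resulting factors gives $v^\omega=pww'\gamma$, where $w$ is $(m,k)$-idempotent and
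\[
xy\lp{m,k}p,\qquad y\lp{m,k}w\eq{m,k}w',\qquad y^\omega\lp{m,k_1}w'\gamma .
\]
Choose $z$ with $pww'z\in v^+$, and put $a=pw$ and $b=w'z$. Then $xy\lp{m,k}a$, $ba\eq{m,k}wzpw$, and $(ba)^\omega=w'\gamma$.

We claim $wzpw\lp{m-1,k}w$. This is trivial for $m=1$. For $m\ge2$ we split $(ba)^\omega\lp{m-1,k_1}y^\omega$ and see that $ba$ is $\lp{m-1,k}$-below a prefix of $y^\omega$. Hence $bac\lp{m-1,k}y\eq{m-1,k}w$ for some word $c$, and Lemma~\ref{lem:cancel} gives the claim. By pumping, $y\lp{m,k}w\lp{m,k}wzpw\eq{m,k}ba$.
\end{proof}

\paragraph{Recognizability by finite monoids}
Let $L\subseteq\Gamma^\infty$ be regular. We write $u\le_Lv$ if for all words $x,y,z$,
\[
xuyz^\omega\in L\Rightarrow xvyz^\omega\in L\qquad\text{and}\qquad x(uy)^\omega\in L\Rightarrow x(vy)^\omega\in L .
\]
This is the reverse of the order used in~\cite{dk11}. The quotient of $\Gamma^*$ by the associated congruence is the syntactic monoid $\Synt(L)$, which is finite and computable. We write $\Synt(L)\in\mathbf S_n$ if every set $\{v\mid u\le_Lv\}$ is $\Sigma_n$-definable over finite words, and $\Synt(L)\in\mathbf B_n$ if every syntactic class is $\BS_n$-definable over finite words. Thus $\mathbf S_n$ and $\mathbf B_n$ are the varieties which correspond to the two fragments over finite words.

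A surjective homomorphism $h:\Gamma^*\to M$ onto a finite monoid \emph{recognizes} $L$ if membership of an infinite product $u_0u_1\cdots$ in $L$ depends only on the sequence $h(u_0),h(u_1),\dots$. The syntactic homomorphism and all its refinements recognize $L$, see~\cite{dk11,pp04}. We put $[s]=h^{-1}(s)$, and we write $se^\omega\in L$ if $uv^\omega\in L$ for $u\in[s]$ and $v\in[e]$.

By Ramsey's Theorem, every $\alpha$ has a factorization $uv_1v_2\cdots$ in which all $v_i$ have the same idempotent image under $h$ and the same idempotent $\eq{n,k}$-class. (For finite $\alpha$ take $v_i=1$.) Then $\alpha\eq{n,k}uv_1^\omega$, and these two words agree on membership in $L$. In particular, $u\le_Lv$ and $u\gamma\in L$ imply $v\gamma\in L$.

\section{The topologies $\tau_n$}

In this and the next two sections let $n=m+1\ge2$. A subset of $\Gamma^\infty$ is \emph{open} in $\tau_n$ if it is a union of $\Sigma_n$-definable languages. The sets $u\,\dn{m,k}\alpha'$ are in $\Sigma_n$. Hence, by Lemma~\ref{lem:basic}(\ref{it:tail}), a set $L$ is open if and only if every $\alpha\in L$ has a factorization $\alpha=u\alpha'$ with
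\begin{equation}\label{eq:nbhd}
u\,\dn{m,k}\alpha'\subseteq L
\end{equation}
for some $k$. This inclusion remains true if we increase $k$ or move the cut to the right. For $n=2$ and a sufficiently late cut we have $\dn{1,k}\alpha'=A^\infty$, where $A$ is the set of letters occurring infinitely often in $\alpha$. So $\tau_2$ is the alphabetic topology of~\cite{dk11}.

There are countably many sets $u\,\dn{m,k}\alpha'$, and their complements are in $\Sigma_n$, too. Hence every closed set is a \emph{$G_\delta$-set}, i.e., a countable intersection of open sets. It follows that every Boolean combination of open sets is a $G_\delta$-set.

We describe topological properties of regular languages by two relations. Let $h:\Gamma^*\to M$ be surjective, let $e,f\in M$ be idempotent, and let $p=epf$ and $q=fqe$.
\begin{itemize}
\item $(e,p,f)$ is an \emph{$m$-triple} if for every $k$ there are $v\in[e]$, $x\in[p]$, $y\in[f]$ with $x\lp{m,k}v$ and $y\lp{m,k}v$.
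\item $(e,p,f,q)$ is an \emph{$m$-quadruple} if for every $k$ there are $v\in[e]$, $x\in[p]$, $y\in[f]$, $z\in[q]$ with $v\eq{m,k}y$, $x\lp{m,k}v$, and $z\lp{m,k}v$.
\end{itemize}
We call such words \emph{witnesses of rank $k$}. Since $M$ is finite, there is a rank at which only $m$-triples and $m$-quadruples have witnesses. By a diagonal argument we can choose witnesses $v_k,x_k,\dots$ for all ranks $k$ such that $v_\ell\eq{m,k}v_k$ whenever $\ell\ge k$. We call such a choice \emph{coherent}. Every infinite product of coherent witnesses with indices at least $k$ lies in $\dn{m,k}v_k^\omega$.

\begin{lemma}\label{lem:triple}
Let $e,f$ be idempotent and $p=epf$. Then $(e,p,f)$ is an $m$-triple if and only if for every $k$ there are $x\in[p]$, $y\in[f]$, and $v_1,v_2\in[e]$ with
$x\lp{m,k}v_1$, $y\lp{m,k}v_2$, and $x\lp{m-1,k}y$.
\end{lemma}

\begin{proof}
Witnesses of a triple satisfy $x\eq{m-1,k}v\eq{m-1,k}y$, so we can take $v_1=v_2=v$. Conversely, the three relations imply $v_1\lp{m-1,k}v_2$. Let $v=v_2^\pi v_1v_2^\pi$. Pumping gives $y^\pi\lp{m,k}v_2^\pi\lp{m,k}v$. Moreover, $v_2^\pi xy^\pi\in[p]$ and $v_2^\pi xy^\pi\lp{m,k}v$.
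\end{proof}

\begin{proposition}\label{prop:open}
Let $h:\Gamma^*\to M$ recognize $L$. The following conditions are equivalent:
\begin{enumerate}
\item $L$ is open in $\tau_n$.
\item For all $m$-triples $(e,p,f)$ and all $s\in M$, if $se^\omega\in L$, then $spf^\omega\in L$.
\item There is one rank $k$ such that every $\alpha\in L$ has a factorization satisfying~\eqref{eq:nbhd}.
\end{enumerate}
\end{proposition}

\begin{proof}
``1 $\Rightarrow$ 2'': Take coherent witnesses and $u\in[s]$. The word $uv_1v_2\cdots$ is in $L$. Hence there are $j\ge k$ with $uv_1\cdots v_j\,\dn{m,k}v_k^\omega\subseteq L$. This set contains $uv_1\cdots v_jx_ky_k^\omega$, and therefore $spf^\omega\in L$.

``2 $\Rightarrow$ 3'': Let $k$ be a rank at which only $m$-triples have witnesses, and take $k'$ from Lemma~\ref{lem:loop}. Let $\alpha=uv_1v_2\cdots\in L$ be a Ramsey factorization for $h$ and $\eq{m,k'}$. Put $v=v_1$ and $e=h(v)$. We show that $uv\beta\in L$ for every $\beta\lp{m,k'}v^\omega$; this suffices because $v^\omega\eq{m,k'}v_2v_3\cdots$. We may assume $\beta=xy^\omega$, where $y$ is $(m,k')$-idempotent and $f=h(y)$ is idempotent. Lemma~\ref{lem:loop} yields $a,b$. Put
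\[
v'=(ba)^3\qquad\text{and}\qquad x'=(ba)^2bxy .
\]
Then $x'\lp{m,k}v'$ and $y\lp{m,k}v'$. Since $h(ab)=e$, the element $e'=h(v')=h(b)\,e\,h(a)$ is idempotent, and $h(x')=e'h(x')f$. So $(e',h(x'),f)$ is an $m$-triple. From $ua(v')^\omega=uv^\omega\in L$ we get $uax'y^\omega=u(ab)^3xy^\omega\in L$. As $h((ab)^3)=h(v)$, this means $uv\beta\in L$.

``3 $\Rightarrow$ 1'' is immediate.
\end{proof}

The proof of the next lemma is an alternating construction of the kind used in~\cite{kw18} for $n=2$.

\begin{lemma}\label{lem:gdelta}
Let $h:\Gamma^*\to M$ recognize $L$, and let $L$ and its complement be $G_\delta$-sets in $\tau_n$. Then for all $m$-quadruples $(e,p,f,q)$ and all $s\in M$ with $spq=s$ we have
\begin{equation}\label{eq:quad}
se^\omega\in L\ \Leftrightarrow\ spf^\omega\in L .
\end{equation}
\end{lemma}

\begin{proof}
Write $L=\bigcap_{i\geq 0}U_i$ and $\Gamma^\infty\setminus L=\bigcap_{i\geq 0}U_i'$ with open sets $U_i,U_i'$. Suppose that \eqref{eq:quad} fails. Exchanging $L$ and its complement if necessary, we have $se^\omega\in L$ and $spf^\omega\notin L$. Take coherent witnesses. We construct words $u_i\in[s]$ and ranks $k_i$, starting with any $u_0\in[s]$ and $k_0=1$.

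The word $u_iv_{k_i}v_{k_i+1}\cdots$ lies in $L\subseteq U_i$. So there are $j\ge k\ge k_i$ with
\[
u_iv_{k_i}\cdots v_j\,\dn{m,k}v_k^\omega\subseteq U_i .
\]
Let $u_i'=u_iv_{k_i}\cdots v_jx_k\in[sp]$. The word $u_i'y_ky_{k+1}\cdots$ is not in $L$, so it lies in $U_i'$. Hence there are $j'\ge\ell\ge k$ with
\[
u_i'y_k\cdots y_{j'}\,\dn{m,\ell}v_\ell^\omega\subseteq U_i' .
\]
Put $u_{i+1}=u_i'y_k\cdots y_{j'}z_\ell\in[spq]=[s]$ and $k_{i+1}=\ell$. In the limit of the words $u_i$, the two displayed prefixes are followed only by witnesses with indices at least $k$ and at least $\ell$, respectively. So the limit belongs to all $U_i$ and to all $U_i'$, a contradiction.
\end{proof}

\section{The fragment $\Sigma_n$}

For $n=2$, the equivalence of the first and the third condition below is the theorem of Diekert and Kufleitner~\cite{dk11}.

\begin{theorem}\label{thm:sigma}
Let $n\ge2$ and let $L\subseteq\Gamma^\infty$ be a regular language recognized by $h:\Gamma^*\to M$. The following conditions are equivalent:
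\begin{enumerate}
\item $L$ is $\Sigma_n$-definable.
\item $L$ is a finite union of languages $PK$, where $P\subseteq\Gamma^*$ is in $\Sigma_n$ and $K\subseteq\Gamma^\infty$ is in $\Pi_{n-1}$.
\item $\Synt(L)\in\mathbf S_n$ and $L$ is open in $\tau_n$.
\item $\Synt(L)\in\mathbf S_n$, and $se^\omega\in L$ implies $spf^\omega\in L$ for all $(n-1)$-triples $(e,p,f)$ and all $s\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}
``1 $\Rightarrow$ 3'': The language $L$ is open by definition. It is upward closed for some $\lp{n,k}$, and by compatibility with products, $u\lp{n,k}v$ implies $u\le_Lv$. Hence $\Synt(L)\in\mathbf S_n$.

``3 $\Leftrightarrow$ 4'': Proposition~\ref{prop:open}.

``3 $\Rightarrow$ 2'': Proposition~\ref{prop:open} gives a rank $k$ such that every $\alpha\in L$ lies in a set $uK\subseteq L$ with $K=\dn{m,k}\alpha'$. The language $K$ is in $\Pi_{n-1}$, the language $P=\{v\mid u\le_Lv\}$ is in $\Sigma_n$, and $\alpha\in PK\subseteq L$. Only finitely many pairs $(P,K)$ arise.

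``2 $\Rightarrow$ 1'': The class $\Sigma_n$ is closed under union and concatenation.
\end{proof}

Every $\omega$-regular language is a Boolean combination of $G_\delta$-sets in the Cantor topology, so one might expect the topological condition to disappear at high levels. It does not.

\begin{example}
Let $n\ge3$. The hierarchy is strict~\cite{bk78,tho84}, so there is a language $G\subseteq\Gamma^*$ in $\Sigma_m\setminus\Pi_m$. Let $L$ consist of the words $w_1\#w_2\#\cdots$ with $w_i\in\Gamma^*$ such that $w_i\in G$ infinitely often. For large $k$, the syntactic class of a finite word is determined by the following data: whether $\#$ occurs, the $\eq{m,k}$-classes of the maximal $\#$-free prefix and suffix, and whether some factor between consecutive letters $\#$ is in $G$. Each value of these data is $\Sigma_n$-definable, so $\Synt(L)\in\mathbf S_n$. However, for every $k$ there are $y\notin G$ and $v\in G$ with $y\lp{m,k}v$. Then $(v\#)^\omega\in L$, and for large $j$ we have $(v\#)^\omega\lp{n,k}(v\#)^j(y\#)^\omega\notin L$. Thus $L$ is not in $\Sigma_n$.
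\end{example}

\section{The fragment $\BS_n$}

For $n=2$, the equivalence of the first two conditions below is due to Kufleitner and Walter~\cite{kw18}. The third condition is the one suggested for $n=2$ in~\cite{dk11}.

\begin{theorem}\label{thm:bool}
Let $n\ge2$ and let $L\subseteq\Gamma^\infty$ be a regular language with syntactic homomorphism $h:\Gamma^*\to M$. The following conditions are equivalent:
\begin{enumerate}
\item $L$ is $\BS_n$-definable.
\item $\Synt(L)\in\mathbf B_n$ and $L$ is a Boolean combination of open sets of $\tau_n$.
\item $\Synt(L)\in\mathbf B_n$, and both $L$ and its complement are $G_\delta$-sets in $\tau_n$.
\item $\Synt(L)\in\mathbf B_n$, and \eqref{eq:quad} holds for all $(n-1)$-quadruples $(e,p,f,q)$ and all $s\in M$ with $spq=s$.
\end{enumerate}
\end{theorem}

\begin{proof}
``1 $\Rightarrow$ 2'': If $L$ is a union of $\eq{n,k}$-classes, then $u\eq{n,k}v$ implies $h(u)=h(v)$. The topological condition holds by definition.

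``2 $\Rightarrow$ 3'' was observed after~\eqref{eq:nbhd}, and ``3 $\Rightarrow$ 4'' is Lemma~\ref{lem:gdelta}.

``4 $\Rightarrow$ 1'': Choose $k$ such that $\eq{n,k}$ refines $h$ and only $m$-quadruples have witnesses of rank $k$. Choose $k_1\ge k$ large enough for Lemma~\ref{lem:loop} and for splitting at level $m$, both with target rank $k$. Choose $k'\ge k_1$ large enough for splitting at level $n$ with target rank $k_1$. Let $\alpha\eq{n,k'}\beta$. We show that $\alpha$ and $\beta$ agree on membership in $L$. By Ramsey's Theorem we may assume that both words are ultimately periodic.

A \emph{loop} of $\alpha$ is an $(n,k')$-idempotent word $v$ such that $\alpha=uv^\omega$ for some $u$. Consider any presentations $\alpha=uv^\omega$ and $\beta=wy^\omega$ with loops $v$ and $y$. Splitting gives $\beta=w'\beta'$ with $u\lp{n,k_1}w'$ and $v^\omega\lp{n,k_1}\beta'$. Choose $c$ with $w'c\in wy^+$ and $\beta'=cy^\omega$. Then
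\begin{equation}\label{eq:star}
uc\lp{n,k}wy\qquad\text{and}\qquad cy^\omega\lp{m,k_1}v^\omega .
\end{equation}
By Lemma~\ref{lem:loop} we have $y\lp{m,k}(ba)^\pi$ for some $a,b$ with $ab\in v^+$, and $(ba)^\pi$ is a loop of $\alpha$. So every loop of $\beta$ is $\lp{m,k}$-below a loop of $\alpha$, and the converse holds by symmetry. Considering a maximal $\eq{m,k}$-class among the loops of both words, we find presentations with
\[
v\eq{m,k}y .
\]
We fix these loops. After replacing $u$ by $uv$ and $w$ by $wy$, we have $uv\eq{n,k}u$ and $wy\eq{n,k}w$. Take $c$ as in~\eqref{eq:star} for these presentations, and put $x=vcy$. Then $ux\lp{n,k}w$. Splitting the second relation in~\eqref{eq:star} gives $cyc'\lp{m,k}v$ for some $c'$. Hence $vcvc'\lp{m,k}v$, and Lemma~\ref{lem:cancel} yields $x\lp{m,k}v$. Symmetrically, there is a word $z=ydv$ with $wz\lp{n,k}u$ and $z\lp{m,k}v$.

Since $xz\lp{m,k}v$ and $zx\lp{m,k}y$, pumping gives $v\lp{n,k}xz$ and $y\lp{n,k}zx$. Therefore
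\[
u\lp{n,k}uxz\lp{n,k}wz\lp{n,k}u\qquad\text{and}\qquad w\lp{n,k}wzx\lp{n,k}ux\lp{n,k}w .
\]
Let $s,e,p,f,q$ be the images of $u,v,x,y,z$. The two chains show $spq=s$ and $h(w)=sp$, and $(e,p,f,q)$ is an $m$-quadruple. Now \eqref{eq:quad} says that $\alpha\in L$ if and only if $\beta\in L$.
\end{proof}

\section{From infinite words to finite words}

Triples and quadruples are defined in terms of finite words. In this section we compute them with an oracle for membership in $\BS_n$ over finite words. The alphabet is part of the input in all membership problems.

\subsection{Hidden tags}

We want to annotate a word with the run of an automaton, in such a way that level $m+1$ can read the annotation while level $m$ cannot see it.

\begin{lemma}\label{lem:tags}
For $m\ge1$ and a finite nonempty set $I$, one can compute an alphabet $\Lambda$ and a partition of $\Lambda^*$ into $\Sigma_{m+1}$-definable languages $G_i$, $i\in I$, with the following property. For every $k$ there are words $g_i\in G_i$ which are pairwise $\eq{m,k}$-equivalent.
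\end{lemma}

\begin{proof}
Note that the parts of such a partition are also in $\Pi_{m+1}$. Fix $i_0\in I$. For $m=1$ let $\Lambda=I$, let $G_i$ consist of the words starting with $i$, and add the empty word to $G_{i_0}$. We can take $g_i=iw^k$, where $w$ contains all letters.

For the step from $m$ to $m+1$, apply the statement to $I\cup\{c\}$ with a new index $c$, and add a new letter $\diamond$ to the alphabet. Cut a word at all occurrences of $\diamond$. Put the word into $G_i'$ if the first piece which is not in $G_c$ lies in $G_i$, and put it into $G'_{i_0}$ if all pieces lie in $G_c$. The languages $G_i'$ are in $\Sigma_{m+2}$. Given $k$ and the words $g_i$ and $g_c$, let
\[
C=(g_c\diamond)^\pi,\qquad B=\prod_{j\in I}(Cg_j\diamond),\qquad W=B^\pi C,\qquad g_i'=Cg_i\diamond W\in G_i' .
\]
Pumping gives $C\lp{m+1,k}Cg_j\diamond C$ for all $j$, and hence $Cg_i\diamond C\lp{m+1,k}BC$. Using $CW\eq{m+1,k}W$ we obtain
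$W\lp{m+1,k}g_i'\lp{m+1,k}BW\eq{m+1,k}W$.
\end{proof}

If $\#$ is a new letter, then the \emph{blocks} of a word $w_1\#\cdots w_r\#$ are its $\#$-free factors $w_i$.

\begin{lemma}\label{lem:blocks}
For $j\ge2$ and every $k$ there is $k'$ such that, if $w_1\#\cdots w_r\#\lp{j,k'}w_1'\#\cdots w_s'\#$, then every block $w_i$ is $\lp{j,k}$-below some block $w_\ell'$.
\end{lemma}

\begin{proof}
If $K$ is in $\Sigma_j$, then the property ``some block lies in $K$'' is in $\Sigma_j$. Apply this to the finitely many sets $K$ which are upward closed for $\lp{j,k}$.
\end{proof}

\subsection{Linked languages}

We call a triple $(V,Y,X)$ of languages of finite words \emph{$m$-linked} if for every $k$ there are $v\in V$, $y\in Y$, and $x\in X$ with $x\lp{m,k}v\eq{m,k}y$.

\begin{lemma}\label{lem:tolinked}
Let $e,f$ be idempotent, $p=epf$, and $q=fqe$.
\begin{enumerate}
\item $(e,p,f,q)$ is an $m$-quadruple if and only if $([e],[f],[p])$ and $([e],[f],[q])$ are $m$-linked.
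\item For $m\ge3$, $(e,p,f)$ is an $m$-triple if and only if $(V,Y,X)$ is $m$-linked, where
\[
V=([e]\#)^+,\qquad Y=([e]\#)^*\,[p]\#\,([e]\#)^*,\qquad X=([f]\#)^+ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. One direction is trivial. If $x\lp{m,k}v_1\eq{m,k}y_1$ and $z\lp{m,k}v_2\eq{m,k}y_2$, then $v_1v_2$, $xy_2$, $y_1y_2$, $y_1z$ are witnesses for the quadruple.

2. If $v,x,y$ are witnesses for the triple, then pumping and aperiodicity give
\[
(y\#)^\pi\lp{m,k}(v\#)^\pi\eq{m,k}(v\#)^\pi x\#(v\#)^\pi .
\]
Conversely, let $\bar x\lp{m,k'}\bar v\eq{m,k'}\bar y$ with $\bar v\in V$, $\bar y\in Y$, $\bar x\in X$, and $k'$ large. We apply Lemma~\ref{lem:blocks} three times. The word $\bar y$ has a block $x\in[p]$, and $x\lp{m,k}v_1$ for a block $v_1$ of $\bar v$. Since $\bar v\lp{m-1,k'}\bar x$, we have $v_1\lp{m-1,k}y$ for a block $y$ of $\bar x$. Finally, $y\lp{m,k}v_2$ for a block $v_2$ of $\bar v$. Now Lemma~\ref{lem:triple} applies.
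\end{proof}

The words $P$ and $Q$ in the next proof are modeled on Knast's equation~\cite{kna83} and its version for higher levels in~\cite{pz24}.

\begin{proposition}\label{prop:linked}
Let $m\ge2$. From regular languages $V,Y,X\subseteq\Gamma^*$ one can compute a regular language $Z$ of finite words such that $Z$ is $\BS_{m+1}$-definable if and only if $(V,Y,X)$ is not $m$-linked.
\end{proposition}

\begin{proof}
Let $h:\Gamma^*\to M$ be a homomorphism to a finite monoid such that $V,Y,X$ are unions of its classes. We use four \emph{types} $\mathsf v,\mathsf y,\mathsf x,\mathsf x'$, and we apply Lemma~\ref{lem:tags} to $I=\{\mathsf v,\mathsf y,\mathsf x,\mathsf x'\}\times M$. Consider words over the disjoint union $\Gamma\cup\{\$\}\cup\Lambda$. A position is \emph{main} if its letter is not in $\Lambda$. It has the \emph{tag} $i$ if the maximal factor from $\Lambda^*$ directly to its left lies in $G_i$. Having tag $i$ is expressible both in $\Sigma_{m+1}$ and in $\Pi_{m+1}$.

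The main letters of a word ending in $\$$ form a sequence of blocks, each followed by $\$$. A block $a_1\cdots a_\ell$ is \emph{correct of type $t$} if the positions of $a_1,\dots,a_\ell,\$$ have the tags
\[
(t,1),\ (t,h(a_1)),\ \dots,\ (t,h(a_1\cdots a_\ell))
\]
and the block lies in $V$ for $t=\mathsf v$, in $Y$ for $t=\mathsf y$, and in $X$ for $t\in\{\mathsf x,\mathsf x'\}$. A word is \emph{valid} if it ends in $\$$, all its blocks are correct, and the following conditions hold.
\begin{itemize}
\item The types $\mathsf x$ and $\mathsf x'$ both occur, and all $\mathsf x$-blocks precede all $\mathsf x'$-blocks.
\item Of two adjacent blocks, either exactly one has its type in $\{\mathsf x,\mathsf x'\}$, or both have type $\mathsf v$, or both have type $\mathsf y$.
\end{itemize}
Correctness and the second condition only constrain the first main position, single main positions, and pairs of consecutive main positions. So they are in $\Pi_{m+1}$, and validity is in $\BS_{m+1}$. In a valid word, the blocks between the last $\mathsf x$-block and the first $\mathsf x'$-block form a nonempty sequence of a single type, $\mathsf v$ or $\mathsf y$. We call this sequence the \emph{gap}. Let $Z$ be the set of valid words whose gap has type $\mathsf v$. This language is regular and computable.

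Suppose that $(V,Y,X)$ is $m$-linked. Given $k$, take $x\lp{m,k}v\eq{m,k}y$ and words $g_i$ as in Lemma~\ref{lem:tags}. Encode a block $w$ as a correct block of a given type by inserting the appropriate word $g_i$ in front of each letter of $w\$$. Up to $\eq{m,k}$, the result is the image of $w\$$ under a fixed homomorphism $a\mapsto g_{i_0}a$. So encoding preserves $\lp{m,k}$, whatever the types are. Let $\mathbf x$ and $\mathbf x'$ be the encodings of $x$ with types $\mathsf x$ and $\mathsf x'$. Let $\mathbf v$ and $\mathbf y$ be the $\pi$-th powers of the encodings of $v$ and $y$ with types $\mathsf v$ and $\mathsf y$. Put
\[
P=(\mathbf{vxyx})^\pi\ \mathbf v\ (\mathbf x'\mathbf y\mathbf x'\mathbf v)^\pi,\qquad
Q=(\mathbf{vxyx})^\pi\ \mathbf v\mathbf x\mathbf y\mathbf x'\mathbf v\ (\mathbf x'\mathbf y\mathbf x'\mathbf v)^\pi .
\]
Then $P\in Z$ and $Q\notin Z$. Pumping gives $\mathbf v\lp{m+1,k}\mathbf v\mathbf x\mathbf y\mathbf x'\mathbf v$, so $P\lp{m+1,k}Q$. It also gives $\mathbf y\lp{m+1,k}\mathbf y\mathbf x\mathbf v\mathbf x'\mathbf y$. Applying this to the gap of $Q$, we get
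\[
Q\lp{m+1,k}(\mathbf{vxyx})^{\pi+1}\ \mathbf v\ (\mathbf x'\mathbf y\mathbf x'\mathbf v)^{\pi+1}\eq{m+1,k}P .
\]
As $k$ was arbitrary, $Z$ is not in $\BS_{m+1}$.

Suppose now that there are no words $x\lp{m,k}v\eq{m,k}y$ in $X,V,Y$ for some $k$, and take $k'$ from Lemma~\ref{lem:blocks} for $j=m$. For $t\in\{\mathsf v,\mathsf y\}$, a \emph{$t$-segment} of a valid word is a sequence of consecutive blocks which begins and ends with type $t$, is directly preceded by an $\mathsf x$-block, and is directly followed by an $\mathsf x'$-block. We identify it with the word of its main letters. A gap of type $t$ is a $t$-segment. If the gap does not have type $t$, then every $t$-segment contains the gap and the last $\mathsf x$-block. For each $t$ and each $\eq{m,k'}$-class $\theta$, there is a $\Sigma_{m+1}$-sentence saying that some $t$-segment lies in $\theta$.

Assume that two valid words $P\in Z$ and $Q\notin Z$ agree on these finitely many sentences. Then the gap of $P$ is $\eq{m,k'}$-equivalent to a $\mathsf v$-segment of $Q$. Hence the last $\mathsf x$-block $x$ of $Q$ and all blocks in the gap of $Q$ are $\lp{m,k}$-below blocks in the gap of $P$. Symmetrically, every block in the gap of $P$ is $\lp{m,k}$-below a block in the gap of $Q$. Among the blocks in the gap of $P$, choose a maximal one $v$ with $x\lp{m,k}v$. There are blocks $y$ and $v'$ in the gaps of $Q$ and $P$ with $v\lp{m,k}y\lp{m,k}v'$, and maximality gives $v\eq{m,k}y$. This contradicts the choice of $k$. So $Z$ is a Boolean combination of validity and the above sentences.
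\end{proof}

\begin{remark}
The triple $(V,Y,V)$ is $m$-linked if and only if no $\BS_m$-language separates $V$ from $Y$. So Proposition~\ref{prop:linked} shows that, over finite words, separation for $\BS_m$ reduces to membership for $\BS_{m+1}$. This complements the reduction of membership for $\BS_{m+1}$ to covering for $\BS_m$ in~\cite{pz24}.
\end{remark}

\subsection{The transfer theorem}

A language $L\subseteq\Gamma^\omega$ is definable \emph{over $\Gamma^\omega$} if some sentence of the fragment defines it when only infinite words are considered as models.

\begin{theorem}\label{thm:transfer}
Let $n\ge1$.
\begin{enumerate}
\item The membership problems for $\BS_n$ over $\Gamma^*$, over $\Gamma^\omega$, and over $\Gamma^\infty$ are Turing equivalent.
\item The membership problems for $\Sigma_n$ over $\Gamma^\omega$ and over $\Gamma^\infty$ are Turing reducible to membership for $\BS_n$ over $\Gamma^*$. Membership for $\Sigma_n$ over $\Gamma^*$ is reducible to both of them.
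\end{enumerate}
\end{theorem}

\begin{proof}
For $n=1$ all these problems are decidable~\cite{sim75,pp04}. Let $n\ge2$, and note that $\Gamma^*$ is $\Sigma_2$-definable. Consider either of the two fragments. A language $K\subseteq\Gamma^*$ is definable over finite words if and only if $K\#^\omega$ is definable over infinite words. This follows by relativization in one direction and by compatibility of $\lp{n,k}$ with products in the other. A language $L\subseteq\Gamma^\omega$ is definable over $\Gamma^\omega$ if and only if $L\cup\Gamma^*$ is definable over $\Gamma^\infty$. So it remains to decide definability over $\Gamma^\infty$ with an oracle for $\BS_n$ over finite words.

The fragments $\Sigma_2$, $\BS_2$, and $\Sigma_3$ are decidable over $\Gamma^\infty$. For the first two see~\cite{dk11,kw18}. For $\Sigma_3$, note that $\Gamma^*$ and $\Gamma^\omega$ are both in $\Sigma_3$, so the finite and the infinite part can be tested separately by~\cite{pz19} and~\cite{ppz16}.

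For $\BS_n$ with $n\ge3$ we check the last condition of Theorem~\ref{thm:bool}. The oracle decides whether $\Synt(L)\in\mathbf B_n$. By Lemma~\ref{lem:tolinked} and Proposition~\ref{prop:linked}, it also determines the $(n-1)$-quadruples.

For $\Sigma_n$ with $n\ge4$ we check the last condition of Theorem~\ref{thm:sigma}. The $(n-1)$-triples are determined in the same way. To test $\Synt(L)\in\mathbf S_n$, we have to decide whether a regular language $K\subseteq\Gamma^*$ is in $\Sigma_n$. Let $K'$ be the set of words $w_1\#\cdots w_r\#$ with some block in $K$. If $K$ is in $\Sigma_n$, then so is $K'$. Otherwise, for every $k$ there are $x\in K$ and $v\notin K$ with $x\lp{n,k}v$. Then $(v\#)^\pi x\#(v\#)^\pi\eq{n,k}(v\#)^\pi$, so $K'$ is not in $\BS_n$. Thus one query for $K'$ suffices.
\end{proof}

Place and Zeitoun~\cite{pz24,pz26} proved that membership for $\BS_3$ is decidable over finite words. Hence:

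\begin{corollary}\label{cor:three}
It is decidable whether a regular language of finite or infinite words is $\BS_3$-definable. Moreover, all levels $\Sigma_n$ and $\BS_n$ are decidable over infinite words if and only if they are all decidable over finite words.
\end{corollary}

\section{The fragment $\Sigma_4$}

Theorem~\ref{thm:transfer} does not settle $\Sigma_4$, because $\BS_4$ is open over finite words. We therefore compute the $3$-triples directly. We use two results of Place~\cite{pla18} on finite words: it is decidable whether two regular languages can be separated by a $\Sigma_3$-language, and membership for $\Sigma_4$ is decidable. The two nested saturations below follow the scheme of his separation algorithm. What we add is a component which keeps track of the chain $x\lp{2,k}y\lp{3,k}v_2$ from Lemma~\ref{lem:triple}.

\subsection{Patterns}

Let $g:\Gamma^*\to N$ be a homomorphism onto a finite monoid. A \emph{pattern} is a word $K=\theta_1\cdots\theta_r$ over the disjoint union of $\Gamma$ and the set of idempotents of $N$. A word $w$ \emph{matches} $K$ if $w=w_1\cdots w_r$, where $w_i=\theta_i$ if $\theta_i$ is a letter, and $g(w_i)=\theta_i$ otherwise. Let $\rho$ be a homomorphism from patterns to a finite monoid $R$. We define $\Sat(g,\rho)$ as the least submonoid of $N\times R$ which contains $(g(a),\rho(a))$ for all $a\in\Gamma$, and which contains $(e,z\rho(e)z)$ whenever it contains an idempotent $(e,z)$. The following lemma is the combinatorial core of the algorithms for polynomial closure in~\cite{pz19,pla18}. We include a proof.

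\begin{lemma}\label{lem:pattern}
There is $d$ such that every word $w$ matches a pattern $K$ with $|K|\le d$ and $(g(w),\rho(K))\in\Sat(g,\rho)$.
\end{lemma}

\begin{proof}
By Simon's Factorization Forest Theorem~\cite{sim90}, nonempty words have factorization trees of bounded height in which every inner node is binary or has children that all map to one idempotent of $N$. We bound the length of $K$ by induction on the height. The empty word, leaves, and binary nodes are clear. Let $w=w_1\cdots w_r$ with $g(w_i)=e=e^2$, and let $K_i$ be a suitable pattern for $w_i$.

Choose $c$ such that every sequence of $c$ elements of $R$ has a nonempty interval with idempotent product. A \emph{run} is a nonempty interval $i,\dots,j$ of at most $c$ indices whose \emph{value} $\rho(K_i\cdots K_j)$ is idempotent. If $r<c$, keep all patterns. Otherwise take a run among the first $c$ indices, say with value $z$, and a run with value $z$ which starts as far to the right as possible. If there are indices strictly between these runs, replace their patterns by the single symbol $e$. The two runs together with this symbol contribute $(e,z\rho(e)z)\in\Sat(g,\rho)$. In either case, the initial part up to the end of both runs now consists of at most $2c$ patterns $K_i$ and at most one new symbol. The remaining sequence has no run with value $z$. So the procedure ends after at most $|R|$ repetitions.
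\end{proof}

\subsection{Profiles}

Let $h:\Gamma^*\to M$ be a surjective homomorphism such that $h(w)$ determines $\alp(w)$. We write $\alp(s)$ for $s\in M$ accordingly. Let $P$ be the set of pairs $(t,t')$ such that for every $k$ there are $y\in[t]$ and $y'\in[t']$ with $y\lp{3,k}y'$. This means that no $\Sigma_3$-language contains $[t]$ and avoids $[t']$, so $P$ is computable by~\cite{pla18}. For $B\subseteq\Gamma$ let $P_B=\{(t,t')\in P\mid\alp(t)\subseteq B\}$.

A \emph{profile} is an element $q=(s,U,W)$ of the monoid $\mathcal Q=M\times2^M\times2^{M\times M}$, where sets are multiplied elementwise. Profiles are ordered by equality in the first and inclusion in the other components. A word $x\in[s]$ \emph{realizes $q$ at rank $k$} if
\begin{itemize}
\item for each $t\in U$ there is $v\in[t]$ with $x\lp{3,k}v$, and
\item for each $(t,t')\in W$ there are $y\in[t]$ and $y'\in[t']$ with $x\lp{2,k}y\lp{3,k}y'$.
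\end{itemize}
A profile is \emph{realizable} if it is realized at every rank. Realization is compatible with products and passes to smaller profiles. By Lemma~\ref{lem:triple}, for idempotents $e,f$ and $p=epf$ we have:
\begin{equation}\label{eq:profile}
(e,p,f)\text{ is a $3$-triple}\quad\Leftrightarrow\quad(p,\{e\},\{(f,e)\})\text{ is realizable.}
\end{equation}

For $a\in\Gamma$ let $q_a=(h(a),\{h(a)\},\{(h(a),h(a))\})$. For a submonoid $S\subseteq\mathcal Q$ containing all $q_a$, let $S_B$ be the submonoid of the profiles $(s,U,W)\in S$ with $\alp(s)\subseteq B$. We define a homomorphism $\rho_S$ from the patterns for $h$ to $2^{\mathcal Q}$ by
\[
\rho_S(a)=\{q_a\}\qquad\text{and}\qquad\rho_S(e)=S_{\alp(e)} .
\]
The algorithm starts with the least downward closed submonoid $S$ containing all $q_a$. It applies the following rule until $S$ no longer grows.
\begin{quote}
If $(t,T)\in\Sat(h,\rho_S)$ and $q=(e,U,W)$ is an idempotent profile below some element of $T$, then add the profile
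\[
q^t=\bigl(e,\ U\cup UtU,\ WP_{\alp(e)}W\bigr)
\]
to $S$, and close $S$ again under products and smaller profiles.
\end{quote}

\begin{lemma}\label{lem:sound}
All profiles computed by the algorithm are realizable.
\end{lemma}

\begin{proof}
The profiles $q_a$ are realizable. Assume that all profiles in the current set $S$ are realizable, and fix $k$. Note that $\alp(z)\subseteq\alp(w)$ implies $z\lp{1,k}w^\pi$, and hence by pumping
\begin{equation}\label{eq:alph}
w^\pi\lp{2,k}w^\pi zw^\pi .
\end{equation}
We first claim that for every $(t,T)\in\Sat(h,\rho_S)$ there is $w\in[t]$ such that each $q\in T$ is realized at rank $k$ by a word $x$ with $w\lp{2,k}x$. This is clear for the identity and for letters, and it is preserved by products. Let $(t,T)$ be idempotent, and let $w$ be a suitable word for it. Since $T=T^\pi$, any $q_1,q_2\in T$ are realized by words $x_1,x_2$ which are $\lp{2,k}$-above $w^\pi$. Any $q\in S_{\alp(t)}$ is realized by a word $z$ with $\alp(z)\subseteq\alp(w)$. By~\eqref{eq:alph} we have $w^\pi\lp{2,k}x_1zx_2$. So $w^\pi$ is suitable for $(t,TS_{\alp(t)}T)$, and the claim follows.

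Now consider an application of the rule. By the claim there are $w\in[t]$ and a word $x$ realizing $q$ with $w\lp{2,k}x$. As $q$ is idempotent, $x^\pi$ realizes $q$, too. Pumping gives $x^\pi\lp{3,k}x^\pi wx^\pi$, which accounts for $UtU$. For a pair in $P_{\alp(e)}$ take words $z\lp{3,k}z'$ with these images. Then $x^\pi\lp{2,k}x^\pi zx^\pi$ by~\eqref{eq:alph}, which accounts for $WP_{\alp(e)}W$. Thus $x^\pi$ realizes $q^t$ at rank $k$.
\end{proof}

\begin{lemma}\label{lem:complete}
The final set $S$ contains all realizable profiles.
\end{lemma}

\begin{proof}
Take $d$ from Lemma~\ref{lem:pattern} for $(h,\rho_S)$. Call a pattern $K$ for $h$ \emph{short} if $|K|\le d$. Let $\|K\|$ be the language obtained by reading each idempotent symbol $e$ of $K$ as $\alp(e)^*$. It is in $\Sigma_2$, and it contains all words matching $K$. Choose $k$ such that $\|K\|$ is upward closed for $\lp{2,k}$ for every short $K$, and such that $y\lp{3,k}y'$ implies $(h(y),h(y'))\in P$.

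Let $g$ map a word $w$ to the pair consisting of $h(w)$ and the $\eq{2,k}$-class of $w$, and let $N=g(\Gamma^*)$. We define a homomorphism $\rho$ from the patterns for $g$ to $2^M\times2^{M\times M}$. For a letter $a$, the value $\rho(a)$ consists of the last two components of $q_a$. For an idempotent $\varepsilon=g(w)$ we put
\[
\rho(\varepsilon)=(D_\varepsilon,P_{\alp(w)}),\qquad\text{where }D_\varepsilon=\{h(w')\mid w'\lp{2,k}w\}.
\]

\emph{Claim: If $(g(w),z)\in\Sat(g,\rho)$ and $w\in\|K\|$ for a short pattern $K$, then the profile $(h(w),z)$ is below an element of $\rho_S(K)$.}

The hypothesis $w\in\|K\|$ depends only on $g(w)$. We use induction on the construction of $\Sat(g,\rho)$. The identity and the letters are clear, because $S_B$ contains the identity and all $q_a$ with $a\in B$. If $w_1w_2\in\|K\|$, then we cut $K$ into short patterns $K_1,K_2$ with $w_i\in\|K_i\|$, duplicating an idempotent symbol if the cut falls inside it. Since $S_BS_B=S_B$, we have $\rho_S(K_1)\rho_S(K_2)=\rho_S(K)$. This settles products.

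Now let $(\varepsilon,z)$ with $\varepsilon=g(w)$ be an idempotent for which the claim holds. Put $q=(h(w),z)=(e,U,W)$ and $q^\sharp=(e,z\rho(\varepsilon)z)$. We have to prove the claim for $q^\sharp$. If $w=1$, then $q^\sharp=q$, so let $w\ne1$.

We first show $q^\sharp\in S$. Let $t\in D_\varepsilon$, say $t=h(w')$ with $w'\lp{2,k}w$. The word $w'$ matches a short pattern $K'$ with $(t,\rho_S(K'))\in\Sat(h,\rho_S)$. By the choice of $k$ we have $w\in\|K'\|$. So $q$ is below an element of $\rho_S(K')$ by induction, and the rule gives $q^t\in S$. The set $D_\varepsilon$ is nonempty, $q$ is idempotent, and $q\le q^t$. Hence the product of all $q^t$ with $t\in D_\varepsilon$ is above $q^\sharp$, and $q^\sharp\in S$.

Let $K$ be short with $w\in\|K\|$. Then also $w^{2d+3}\in\|K\|$. In a corresponding factorization, some copy of $w$ other than the first and the last lies inside the factor of an idempotent symbol, say with alphabet $B\supseteq\alp(w)$. Cutting there gives short patterns $K_1,K_2$ such that each $\|K_i\|$ contains a positive power of $w$, and
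\[
\rho_S(K)=\rho_S(K_1)\,S_B\,\rho_S(K_2).
\]
By induction, $q$ is below an element of $\rho_S(K_1)$ and below an element of $\rho_S(K_2)$. Since $q^\sharp\in S_B$ and $q^\sharp=qq^\sharp q$, the claim follows.

Every word lies in $\|K\|$ for some short $K$, and $\rho_S(K)\subseteq S$. So the claim shows that $(g(w),z)\in\Sat(g,\rho)$ implies $(h(w),z)\in S$.

Finally, take $d'$ from Lemma~\ref{lem:pattern} for $(g,\rho)$. Choose $k'$ large enough for splitting into at most $d'$ factors at levels $2$ and $3$ with target rank $k$. Let $x$ realize $(s,U,W)$ at rank $k'$. Then $x=x_1\cdots x_r$ matches a pattern $K=\theta_1\cdots\theta_r$ with $r\le d'$ and $(s,\rho(K))\in S$. It remains to show $(U,W)\le\rho(K)$.

If $x\lp{3,k'}v$, then $v=v_1\cdots v_r$ with $x_i\lp{3,k}v_i$. If $\theta_i$ is a letter, then $v_i=\theta_i$. Otherwise $v_i\lp{2,k}x_i$, so $h(v_i)\in D_{\theta_i}$. Thus $h(v)$ lies in the first component of $\rho(K)$.

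If $x\lp{2,k'}y\lp{3,k'}y'$, then splitting twice gives factors with $x_i\lp{2,k}y_i\lp{3,k}y_i'$. If $\theta_i$ is a letter, then $y_i=y_i'=\theta_i$. Otherwise $\alp(y_i)\subseteq\alp(x_i)$, so $(h(y_i),h(y_i'))\in P_{\alp(x_i)}$. Thus $(h(y),h(y'))$ lies in the second component of $\rho(K)$.
\end{proof}

\begin{theorem}\label{thm:four}
It is decidable whether a regular language is $\Sigma_4$-definable, both over $\Gamma^\infty$ and over $\Gamma^\omega$. The same holds for $\Pi_4$ and for $\Delta_4=\Sigma_4\cap\Pi_4$.
\end{theorem}

\begin{proof}
Let $L\subseteq\Gamma^\infty$ be regular, and let $h$ be the syntactic homomorphism refined by the alphabet. We check the last condition of Theorem~\ref{thm:sigma}. Whether $\Synt(L)\in\mathbf S_4$ is decidable by~\cite{pla18}. The $3$-triples are computable by~\eqref{eq:profile} and Lemmas~\ref{lem:sound} and~\ref{lem:complete}. Over $\Gamma^\omega$ we test $L\cup\Gamma^*$. The other two fragments follow by complementation.
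\end{proof}

\section{Summary}\label{sec:summary}

At every level $n\ge2$, definability over finite and infinite words amounts to the algebraic condition from finite words together with a condition in the topology $\tau_n$. Table~\ref{tab:main} lists these characterizations. The third column gives the fragment whose membership problem over finite words suffices as an oracle (Theorem~\ref{thm:transfer}). The last column gives the levels that are now known to be decidable over infinite words. The new ones are $\BS_3$ (Corollary~\ref{cor:three}) and $\Sigma_4$, $\Pi_4$ (Theorem~\ref{thm:four}).

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Logic} & \textbf{Algebra $+$ Topology} & \textbf{Reduces to} & \textbf{Decidable for}\\
\midrule
$\Sigma_n$ & $\mathbf S_n$ $+$ open (Thm.~\ref{thm:sigma}) & $\BS_n$ & $n\le4$\\
$\Pi_n$ & dual of $\mathbf S_n$ $+$ closed (Thm.~\ref{thm:sigma}) & $\BS_n$ & $n\le4$\\
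$\BS_n$ & $\mathbf B_n$ $+$ $G_\delta$ with $G_\delta$ complement (Thm.~\ref{thm:bool}) & $\BS_n$ & $n\le3$\\
\bottomrule
\end{tabular}
\caption{The alternation hierarchy over finite and infinite words}
\label{tab:main}
\end{table}

\section{Outlook and open problems}

For the levels $\BS_n$, any future algorithm for finite words gives one for infinite words. For the levels $\Sigma_n$, we have shown that the problem over infinite words lies between $\Sigma_n$ and $\BS_n$ over finite words. It is open whether it is equivalent to the former for $n\ge5$. By Theorem~\ref{thm:sigma}, it would suffice to compute the $(n-1)$-triples with an oracle for $\Sigma_n$. The difficulty is that a triple asks for two words with a common upper bound, whereas separation compares only two words with each other. Another natural question is whether separation, like membership, transfers from finite to infinite words at every level.

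\end{document}
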